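# A relative entropy proof of convergence for JKO schemes with general transport costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rankin and Wong proved that the JKO scheme still converges to the Riemannian Fokker–Planck equation when $\frac12d^2$ is replaced by a suitable cost $c$ inducing the same metric. We give a short proof. Comparing each minimizer with one explicit competitor shows that its entropy relative to a smooth solution grows by at most $o(\tau)$ per step. The proof uses no Euler–Lagrange equation, no $c$-segments, no compactness in time and no weak solutions. It removes the smoothness, twist, non-degeneracy, $c$-convexity and upper bound hypotheses on the cost. It also improves weak $L^1$ convergence to strong $L^1$ convergence, locally uniformly in time.

## 1. Introduction

### Setting

Let $(N,g)$ be a connected Riemannian manifold of dimension $n$, with distance $d$ and volume measure $\mathrm{vol}$. Let $M\subset N$ be open, and assume one of the following:

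* **(i)** $\overline M$ is compact with smooth boundary and outer unit normal $\nu$.
* **(ii)** $M=N$ is complete, with Ricci curvature bounded below.

We identify a density with respect to $\mathrm{vol}$ with the measure it defines. Fix $\beta>0$ and $\psi\in C^\infty(M)$ with
$$\psi\ge0,\qquad |\nabla\psi|\le C(1+\psi).$$
In case (i), $\psi$ and $\nabla\psi$ are bounded, because $\log(1+\psi)$ has bounded gradient.

Let $\rho_0$ be a probability density with finite entropy, finite second moment and finite drift $\int\psi\,d\rho_0$. These are the data of [RW]. The last condition is implicit there: it is the case $t=0$ of their conclusion, and their energy estimate uses it.

For a cost $c$, let $\mathcal T_c(\mu,\mu')=\inf\int c(x,y)\,d\pi$, where $\pi$ ranges over couplings with first marginal $\mu$ and second marginal $\mu'$. For $\tau>0$ the scheme is
$$\rho_{k+1}=\operatorname*{argmin}_{\rho\in\mathcal P(M)}\Big\{\beta^{-1}\!\int\log\rho\,d\rho+\int\psi\,d\rho+\frac1\tau\mathcal T_c(\rho,\rho_k)\Big\},\qquad \rho^\tau(t)=\rho_{\lceil t/\tau\rceil}.\tag{1}$$
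The functional is $+\infty$ if $\rho$ has no density or if the transport cost is infinite. The limit equation is
$$\partial_t\rho=\beta^{-1}\Delta\rho+\operatorname{div}(\rho\nabla\psi),\qquad \rho(0)=\rho_0.\tag{2}$$

A *classical solution* is a smooth solution on $(0,\infty)\times M$ such that $\int\zeta\,d\rho(t)\to\int\zeta\,d\rho_0$ as $t\downarrow0$ for all $\zeta\in C_c(\overline M)$. In case (i) we also require the Neumann (no-flux) condition: $h=e^{\beta\psi}\rho$ and $\nabla h$ extend continuously to $(0,\infty)\times\overline M$, and $\partial_\nu h=0$. This is the condition encoded by the weak formulation in [RW].

### Previous results

Jordan, Kinderlehrer and Otto [JKO] proved convergence for $c=\frac12|x-y|^2$ on $\mathbb R^n$. Zhang [Z] and Erbar [E] treated $c=\frac12d^2$ on manifolds. Agueh [A] and Figalli, Gangbo and Yolcu [FGY] treated other Euclidean costs. For the flat quadratic cost, convergence in stronger norms is known under additional hypotheses [ST, C]. Aubin-Frankowski, Sodini and Stefanelli [ASS] study schemes with general costs under convexity hypotheses that are not assumed here.

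In the present setting the best result we know is the following.

**Theorem (Rankin–Wong [RW, Theorem 1]).** *Assume that:*

1. *$c\in C^\infty(N\times N)$ is nonnegative, vanishes exactly on the diagonal, and satisfies $-c_{x^iy^j}(x,x)=g_{ij}(x)$;*
2. *$\lambda d^2\le c\le\Lambda d^2$ on $M\times M$, for some $\lambda,\Lambda>0$;*
3. *the maps $y\mapsto\nabla_xc(x,y)$ and $x\mapsto\nabla_yc(x,y)$ are injective, $\det c_{x^iy^j}\neq0$ everywhere, and $N$ is $c$-convex with respect to itself.*

*Then $\rho^\tau(t)\rightharpoonup\rho(t)$ weakly in $L^1$ for each $t\ge0$. The limit is the unique classical solution of (2) with the Neumann condition in case (i), and with finite drift and second moment in case (ii).*

Their proof, the only one we know, follows [JKO]. It derives the Euler–Lagrange equation of (1) and expands test functions along $c$-segments. It then extracts a space-time weak limit and invokes regularity and uniqueness for distributional solutions. Finally, a Hölder estimate in time gives convergence at each $t$.

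### The result

We assume only that $c:\overline M\times\overline M\to[0,\infty]$ is lower semicontinuous and satisfies:

* **(C1)** $c\ge\lambda d^2$ for some $\lambda>0$.
* **(C2)** For every compact $K\subset\overline M$ and $\varepsilon>0$, we have $|c-\frac12d^2|\le\varepsilon d^2$ at all sufficiently close pairs of points of $K$.

**Theorem 1.** *Assume (C1) and (C2), and either (i) or (ii).*

**(a)** *Each problem (1) has a unique minimizer.*

**(b)** *There is a classical solution $\rho$ of (2) such that, for every $T>0$,*
$$\lim_{\tau\to0}\ \sup_{0\le t\le T}\|\rho^\tau(t)-\rho(t)\|_{L^1(\mathrm{vol})}=0 .$$
*Each $\rho(t)$ is a probability density. Its entropy, drift and second moment are bounded on bounded time intervals.*

**(c)** *In case (i), $\rho$ is the only classical solution. In case (ii), it is the only classical solution consisting of probability densities. It is also the only nonnegative one with $\int_0^T\!\int(1+\psi)\,d\rho(t)\,dt<\infty$ for all $T$.*

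Theorem 1 contains the Rankin–Wong theorem. Their hypothesis 2 gives (C1) by continuity. Their hypothesis 1 gives $c_{x^i}(x,x)=0$, and differentiating this identity gives $c_{x^ix^j}(x,x)=g_{ij}(x)$. Hence, locally uniformly in coordinates, both $c(x,y)$ and $\frac12d^2(x,y)$ equal $\frac12g_y(x-y,x-y)+O(|x-y|^3)$. This gives (C2).

### What is new

The main contribution is the proof, whose core is Lemma 3. We push the *previous* iterate for time $\tau$ along the velocity field $-\nabla U$ of a smooth solution, and use the result as a competitor. This costs $\frac\tau2|\nabla U|^2$. Young's inequality for the actual step costs another $\frac\tau2|\nabla U|^2$. Together they supply exactly the quadratic term in the equation for the logarithm of the solution. So the relative entropy is almost nonincreasing, and we only have to sum over the steps.

The cost is never differentiated. Consequently hypothesis 3, the smoothness of $c$ and the bound $c\le\Lambda d^2$ are not needed. In particular Theorem 1 covers closed manifolds, and $c=\frac12d^2$ in the presence of a cut locus, both of which [RW] excludes. The convergence is strong and locally uniform in time.

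Comparison with a smooth solution through relative entropy is the method of Dafermos [Da] and Yau [Y]. The two equal quadratic terms mirror De Giorgi's energy-dissipation inequality (see [AGS]). Push-forward competitors come from [JKO], where they are infinitesimal perturbations of the *new* iterate.

## 2. Notation and classical facts

Replacing $(\psi,\tau,t)$ by $(\beta\psi,\tau/\beta,t/\beta)$, we may assume $\beta=1$. Put
$$m=e^{-\psi}\mathrm{vol},\qquad L=\Delta-\langle\nabla\psi,\nabla\,\cdot\,\rangle .$$
In terms of $f=e^\psi\rho=d\rho/dm$, equation (2) reads $\partial_tf=Lf$. For a positive function $w$, define
$$F(\rho)=\int(\log\rho+\psi)\,d\rho=\int f\log f\,dm,\qquad H(\rho\,|\,w)=F(\rho)-\int\log w\,d\rho=\int f\log\frac fw\,dm .$$
A subscript $t$ denotes evaluation at time $t$.

Unlike [RW], we take the existence of the heat semigroup as an input. We use the following textbook facts, none of which involves the cost or the scheme.

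**(G) A distance-like function.** Fix $o\in M$. There is a smooth $r\ge0$ on $\overline M$, with $1+r$ comparable to $1+d(o,\cdot)$, such that
$$|\nabla r|+|\Delta r|\le C,\qquad\int e^{-r}\,d\mathrm{vol}<\infty .$$
If $\overline M$ is compact, take $r=0$. Otherwise take a large multiple of the function in [SY, Chapter I, Theorem 4.2] (see also [BS, Theorem 2.1] with $\alpha=0$). The integral is finite because volume grows at most exponentially. Note that
$$|Lr|\le C(1+\psi).\tag{3}$$

**(H) The heat semigroup** [Dv, Chapter 1; Gr, Chapters 5, 7, 8]. Let $P_t=e^{tL}$ be the semigroup of the form $\int|\nabla h|^2dm$ on $H^1(M,m)$.

* It is symmetric and positivity preserving, contracts $L^1(m)$ and $L^\infty$, and is strongly continuous on $L^1(m)$.
* For $f\in L^1(m)$, the function $P_tf$ is a smooth solution of $\partial_th=Lh$ on $(0,\infty)\times M$.
* For $\phi\in C_c^\infty(M)$, the function $P_t\phi$ is smooth on $[0,\infty)\times M$, and $\partial_tP_t\phi=LP_t\phi=P_tL\phi$.
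* In case (ii), every nonnegative solution $h$ on $(0,\infty)\times M$ satisfies $h_{s+t}\ge P_th_s$ for $s,t>0$ (minimality of the heat kernel).

**(N) The Neumann problem**, in case (i) [Gv, §2.4; Ta, §5.7; Dv, §2.4]. Let $p=n+1$ and
$$W=\{h\in W^{2,p}(M):\partial_\nu h=0\}\subset C^1(\overline M).$$

* The operators $1-\Delta$ and $1-L$ are isomorphisms $W\to L^p(M)$, and $(1-\Delta)^{-1}$ acts continuously on $C^\infty(\overline M)$. In particular $P_t\phi\in W$ for $\phi\in C_c^\infty(M)$.
* $P_t$ maps $L^1$ to $L^\infty$ for $t>0$. Consequently, for $f\in L^1$, the curve $t\mapsto P_tf$ is continuous from $(0,\infty)$ to $W$.
* By the energy method, any solution with $h,\nabla h$ continuous on $(0,\infty)\times\overline M$ and $\partial_\nu h=0$ satisfies $h_{s+t}=P_th_s$ for $s,t>0$.

Near the boundary, these statements require only that $\psi$ and $\nabla\psi$ be bounded.

## 3. The scheme is well defined

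Put $J_k(\rho)=F(\rho)+\mathcal T_c(\rho,\rho_k)/\tau$ and
$$S(\rho)=\int\big(|\log\rho|+\psi+r^2\big)\,d\rho .$$

**Lemma 2.** *Each $J_k$ has a unique minimizer. For every $T$ there is a constant $C_T$, independent of $\tau$, such that $S(\rho_k)\le C_T$ whenever $k\tau\le T$.*

*Proof.* For $z\ge0$ we have $z\log z+rz+e^{-r}\ge0$, and hence $z|\log z|\le z\log z+2rz+2e^{-r}$. Also $2r\le ar^2/2+2/a$. So for densities with finite second moment and $0<a\le1$,
$$F(\rho)+a\int r^2d\rho\ \ge\ \frac a2S(\rho)-\frac Ca .\tag{4}$$
In particular $S(\rho_0)<\infty$. Suppose inductively that $S(\rho_k)<\infty$.

Since $r$ is Lipschitz, (C1) gives $\kappa>0$ with $(r(x)-r(y))^2\le\kappa\, c(x,y)$. Put $a_k=(1+\kappa k\tau)^{-1}$. By Cauchy–Schwarz,
$$a_{k+1}r(x)^2\le a_kr(y)^2+\frac{(r(x)-r(y))^2}{\kappa\tau}\le a_kr(y)^2+\frac{c(x,y)}\tau .$$
Integrating against couplings, we see that any $\rho$ with $J_k(\rho)<\infty$ has finite second moment and satisfies
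$$F(\rho)+a_{k+1}\int r^2d\rho\ \le\ J_k(\rho)+a_k\int r^2d\rho_k .\tag{5}$$

We have $J_k(\rho_k)=F(\rho_k)<\infty$. By (4) and (5), $J_k$ is bounded below and $S$ is bounded along a minimizing sequence. That sequence is tight and uniformly integrable, so a subsequence converges weakly in $L^1$ to a probability density.

Along this subsequence $\int r\,d\rho$ converges, since the second moments are bounded. The functional $\int(\rho\log\rho+(\psi+r)\rho+e^{-r})\,d\mathrm{vol}$ is weakly lower semicontinuous, since its integrand is convex and nonnegative. Finally, $\mathcal T_c(\cdot,\rho_k)$ is convex and narrowly lower semicontinuous [V, Chapter 4]. So the limit minimizes $J_k$. The minimizer is unique because $F$ is strictly convex.

Since $J_k(\rho_{k+1})\le F(\rho_k)$, inequality (5) shows that $F(\rho_k)+a_k\int r^2d\rho_k$ is nonincreasing in $k$. Now (4) gives the bound. ∎

## 4. The one-step inequality

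Fix $T>0$. We call $w\in C^\infty([0,T]\times\overline M)$ a *test function* if:

* in case (i), $\partial_\nu w=0$, and we then put $K=\overline M$;
* in case (ii), $w$ is constant on $[0,T]\times(M\setminus K)$ for some compact set $K$.

**Lemma 3.** *Let $w$ be a positive test function. Suppose $(L-\partial_t)w\le\omega w$ on $[0,T]\times M$, where $0\le\omega\in C(\overline M)$. Then, uniformly over $k$ with $(k+1)\tau\le T$,*
$$H(\rho_{k+1}\,|\,w_{(k+1)\tau})\le H(\rho_k\,|\,w_{k\tau})+\tau\int\omega\,d\rho_k+o(\tau).$$

*Proof.* Put $u=\log w$ and $U=u_{(k+1)\tau}$. The hypothesis says that
$$Lu+|\nabla u|^2\le\partial_tu+\omega.\tag{6}$$
In case (i), extend $u$ to a smooth compactly supported function on $[0,T]\times N$. In both cases $U$ and $|\nabla U|$ are then $\ell$-Lipschitz on $(N,d)$, with $\ell$ independent of $k$ and $\tau$. All error terms below are uniform in $k$, $x$ and $y$.

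*Step 1: Young's inequality.* We claim that for all $x,y\in M$,
$$U(y)-U(x)\le\frac{c(x,y)}\tau+\frac\tau2|\nabla U(y)|^2+o(\tau).\tag{7}$$
Write $d=d(x,y)$. If $d\ge\ell\tau/\lambda$, the left side is at most $\ell d\le\lambda d^2/\tau\le c(x,y)/\tau$. If neither point lies in $K$, the left side vanishes.

In the remaining case, $d=O(\tau)$ and both points lie in a fixed compact set. So $c(x,y)=\frac12d^2+o(\tau^2)$ by (C2). Integrating $|\nabla U|$ along almost minimizing curves from $y$ to $x$ gives
$$U(y)-U(x)\le|\nabla U(y)|\,d+\ell d^2\le\frac{d^2}{2\tau}+\frac\tau2|\nabla U(y)|^2+O(\tau^2).$$
This proves (7). Integrating (7) against couplings of $\rho_{k+1}$ and $\rho_k$, we obtain
$$F(\rho_{k+1})-\int U\,d\rho_{k+1}\le J_k(\rho_{k+1})+\int\Big(\frac\tau2|\nabla U|^2-U\Big)d\rho_k+o(\tau).\tag{8}$$

*Step 2: the competitor.* Let $\Phi_s$ be the flow of $-\nabla U$. This field vanishes on $M\setminus K$ and is tangent to $\partial M$, so each $\Phi_s$ is a diffeomorphism of $M$. Put $\mu=(\Phi_\tau)_\#\rho_k$.

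We have $d(\Phi_sy,y)\le\ell s$, and therefore $d(\Phi_\tau y,y)\le\tau|\nabla U(y)|+\ell^2\tau^2$. By (C2),
$$\frac1\tau\mathcal T_c(\mu,\rho_k)\le\frac1\tau\int c(\Phi_\tau y,y)\,d\rho_k(y)\le\frac\tau2\int|\nabla U|^2d\rho_k+o(\tau).$$

The divergence of $\nabla U$ with respect to $m$ is $LU$. By Liouville's formula, the Jacobian of $\Phi_\tau$ with respect to $m$ is $\exp\big(-\int_0^\tau LU(\Phi_sy)\,ds\big)$. Changing variables gives
$$F(\mu)=F(\rho_k)+\int\!\!\int_0^\tau LU(\Phi_sy)\,ds\,d\rho_k(y).$$
The functions $\partial_tu$, $\omega$ and $|\nabla u|^2$ are uniformly continuous on $[0,T]\times K$, and points outside $K$ do not move. So (6) gives
$$\int_0^\tau LU(\Phi_sy)\,ds\le U(y)-u_{k\tau}(y)+\tau\omega(y)-\tau|\nabla U(y)|^2+o(\tau).$$

Minimality of $\rho_{k+1}$ and the last three displays yield
$$J_k(\rho_{k+1})\le J_k(\mu)\le F(\rho_k)+\int\Big(U-u_{k\tau}+\tau\omega-\frac\tau2|\nabla U|^2\Big)d\rho_k+o(\tau).$$
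Insert this in (8). On the right side the terms in $U$ and $|\nabla U|^2$ cancel, and the lemma follows. ∎

Suppose for a moment that $\overline M$ is compact and the solution $f=e^\psi\rho$ is smooth and positive on $[0,T]\times\overline M$. Then convergence is already proved: take $w=f$ and $\omega=0$, sum over $k$, and apply Pinsker's inequality. The general case needs only approximation.

## 5. Convergence

**Lemma 4.** *Let $\delta>0$ and $0\le\phi\in C_c^\infty(M)$, and put $v_t=\delta+P_t\phi$. Then*
$$\limsup_{\tau\to0}\ \max_{k\tau\le T}H(\rho_k\,|\,v_{k\tau})\le H(\rho_0\,|\,v_0).$$

*Proof.* It suffices to find test functions $w\ge\delta/2$ and functions $\omega\in C(\overline M)$ with
$$|w-v|\le\omega,\qquad(L-\partial_t)w\le\omega,\tag{9}$$
for which $\sigma=\sup\{\int\omega\,d\rho: \rho\in\mathcal P(M),\ S(\rho)\le C_T\}$ is arbitrarily small. Indeed, (9) gives $|\log w-\log v|\le2\omega/\delta$ and $(L-\partial_t)w\le(2\omega/\delta)w$. Summing Lemma 3 over at most $T/\tau$ steps and using Lemma 2, we get
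$$\max_{k\tau\le T}H(\rho_k\,|\,v_{k\tau})\le H(\rho_0\,|\,v_0)+\frac{2(T+2)\sigma}\delta+o(1).$$

*Case (ii).* We use $r$ as a barrier, as in Khas'minskii's non-explosion test. Let $B=\delta+\sup\phi$, so that $\delta\le v\le B$. Let $\theta$ be smooth, concave and nondecreasing, with $\theta(s)=s$ for $s\le B$ and $\theta$ constant on $[B+1,\infty)$. For $\varepsilon>0$ put
$$w=\theta(v+\varepsilon r).$$
This is a test function because $r$ is proper, and $v\le w\le v+\varepsilon r$. Since $(L-\partial_t)v=0$, $0\le\theta'\le1$ and $\theta''\le0$, estimate (3) gives
$$(L-\partial_t)w=\varepsilon\theta'\,Lr+\theta''\,|\nabla(v+\varepsilon r)|^2\le C\varepsilon(1+\psi).$$
So (9) holds with $\omega=C\varepsilon(1+\psi+r)$, and $\sigma=O(\varepsilon)$.

*Case (i).* If $\psi$ is smooth up to the boundary, then so is $v$, and $w=v$, $\omega=0$ will do. In general we smooth $v$ as follows.

The functions $v$ and $Lv=P_tL\phi$ are bounded. By (N), so is $\nabla v$, and hence so is $\Delta v$. The same applies to $\partial_tv=P_tL\phi$ in place of $v$. Take $\chi\in C_c^\infty(M)$ with $0\le\chi\le1$ and $\varepsilon=\|1-\chi\|_{L^p}$ small, and put
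$$w=(1-\Delta)^{-1}\big[\chi\,(1-\Delta)v\big].$$
The bracket is smooth on $[0,T]\times\overline M$, so $w$ is a test function. The difference $q=v-w$ satisfies
$$(1-\Delta)q=(1-\chi)(1-\Delta)v,$$
and $\partial_tq$ satisfies the same equation with $\partial_tv$ in place of $v$. By (N), $|q|+|\nabla q|+|\partial_tq|\le C\varepsilon$, with $C$ independent of $\chi$. The equation then gives $|\Delta q|\le C(\varepsilon+1-\chi)$.

Since $(L-\partial_t)w=-(L-\partial_t)q$, we obtain (9) with $\omega=C(\varepsilon+1-\chi)$, and $w\ge\delta/2$ for small $\varepsilon$. For any $A>1$, splitting $M$ into $\{\rho\le A\}$ and $\{\rho>A\}$ gives
$$\int(1-\chi)\,d\rho\le CA\varepsilon+\frac{S(\rho)}{\log A}.$$
Hence $\sigma\to0$ as $\varepsilon\to0$. ∎

**Proof of Theorem 1(a) and (b).** Part (a) is in Lemma 2. Put $f_k=e^\psi\rho_k$ and
$$\rho(t)=e^{-\psi}P_tf_0 .$$
By (H) and (N), this is a classical solution.

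Fix $R\ge1$ and put $\delta=e^{-2R}$. Below, $C$ is independent of $R$, $\phi$ and $\tau$. Take $0\le\phi_j\in C_c^\infty(M)$ converging to $f_0$ in $L^1(m)$ and almost everywhere. By Fatou's lemma,
$$\liminf_j\int\log(\delta+\phi_j)\,d\rho_0\ge\int\log(\delta+f_0)\,d\rho_0\ge F(\rho_0).$$
So some $\phi=\phi_j$ satisfies
$$\|\phi-f_0\|_{L^1(m)}\le1/R,\qquad H(\rho_0\,|\,\delta+\phi)\le1/R .$$

The function $v_t=\delta+P_t\phi$ need not be integrable, so we replace it by $z_t=e^{-R-r}+P_t\phi$. This satisfies
$$\|z_t-P_tf_0\|_{L^1(m)}\le\frac CR,\qquad\int z_t\,dm\le1+\frac CR,\qquad \log\frac{v_t}{z_t}\le(r-R)_+\le\frac{r^2}R .$$
By the last inequality and Lemmas 2 and 4,
$$\limsup_{\tau\to0}\ \max_{k\tau\le T}H(\rho_k\,|\,z_{k\tau})\le C/R .$$

The elementary inequality $(\sqrt a-\sqrt b)^2\le a\log(a/b)-a+b$ and Cauchy–Schwarz give
$$\|f_k-z_{k\tau}\|_{L^1(m)}^2\le C\int\big(\sqrt{f_k}-\sqrt{z_{k\tau}}\big)^2dm\le C\Big(H(\rho_k\,|\,z_{k\tau})-1+\int z_{k\tau}\,dm\Big).$$
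Therefore
$$\limsup_{\tau\to0}\ \max_{k\tau\le T}\|f_k-P_{k\tau}f_0\|_{L^1(m)}\le C/\sqrt R .$$
The left side does not depend on $R$, so it is zero.

The norm above equals $\|\rho_k-\rho(k\tau)\|_{L^1(\mathrm{vol})}$. Since $T$ is arbitrary and $t\mapsto\rho(t)$ is uniformly continuous in $L^1$ on bounded intervals, the convergence in (b) follows. In particular $\rho(t)$ has mass one. By Lemma 2 and Fatou's lemma, $S(\rho(t))\le C_{T+1}$ for $t\le T$. ∎

## 6. Uniqueness

**Proof of Theorem 1(c).** Let $\tilde\rho=e^{-\psi}h$ be a classical solution, nonnegative in case (ii). For $0\le\phi\in C_c^\infty(M)$ and $s,t>0$, (H) and (N) give
$$\int\phi\,h_{s+t}\,dm\ge\int(P_t\phi)\,h_s\,dm,$$
with equality in case (i). Let $s\downarrow0$. In case (i), $P_t\phi\in C(\overline M)$, so we get $h_t=P_tf_0$, as required.

In case (ii), $P_t\phi$ is an increasing limit of nonnegative functions in $C_c(M)$, so we get $h_t\ge P_tf_0$. Thus $\tilde\rho(t)\ge\rho(t)$. Since $\rho(t)$ has mass one, equality holds whenever $\tilde\rho(t)$ has mass one.

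It remains to check that the integrability condition in (c) forces mass one. Let $\chi_R=\chi(r/R)$, where $\chi\in C_c^\infty([0,\infty))$ is nonincreasing and equals $1$ near $0$. By (G) and (3), $|L\chi_R|\le C(1+\psi)/R$ for $R\ge1$. Hence
$$\Big|\int\chi_R\,d\tilde\rho(t)-\int\chi_R\,d\rho_0\Big|\le\frac CR\int_0^t\!\!\int(1+\psi)\,d\tilde\rho(s)\,ds .$$
Letting $R\to\infty$ completes the proof. ∎

## 7. Remarks

**Inexact steps.** The convergence proof uses minimality only to compare $\rho_{k+1}$ with $\rho_k$ and with $(\Phi_\tau)_\#\rho_k$. So Theorem 1(b) also holds for any iterates satisfying $J_k(\rho_{k+1})\le\min J_k+o(\tau)$, uniformly in $k$.

**A rate for smooth data.** Suppose $\overline M$ is compact, $c=\frac12d^2+O(d^3)$ near the diagonal, and $f=e^\psi\rho$ is smooth and positive on $[0,T]\times\overline M$. With $w=f$ and $\omega=0$, every $o(\tau)$ in Lemma 3 is $O(\tau^2)$. Hence the relative entropy of $\rho_k$ with respect to $\rho(k\tau)$ is $O(\tau)$ for $k\tau\le T$, and the $L^1$ error is $O(\sqrt\tau)$.
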